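# A short proof of the oracle inequality for the log-concave maximum likelihood estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Guntuboyina and Samworth proved a sharp oracle inequality showing that the log-concave maximum likelihood estimator on the line adapts to densities whose logarithm has $k$ affine pieces. We give a short, self-contained proof that uses no entropy bounds and no empirical process theory. It bounds the expected square root of the likelihood ratio by counting, and then applies Jensen's inequality. The proof gives explicit constants and improves the exponent of the logarithm from $5/4$ to $1$, which we show is optimal.

## 1. Introduction

Let $\mathcal F$ be the class of upper semi-continuous log-concave densities on $\mathbb R$. Let $\mathcal F^k$ consist of those $g\in\mathcal F$ whose support is a union of $k$ intervals, on each of which $\log g$ is affine. Given independent observations $X_1,\dots,X_n$ with density $f_0$, where $n\ge2$, let $\hat f_n$ be the maximum likelihood estimator over $\mathcal F$. Put
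$$
d_X^2(\hat f_n,f_0)=\frac1n\sum_{i=1}^n\log\frac{\hat f_n(X_i)}{f_0(X_i)},
\qquad
\mathrm{KL}(f,g)=\int f\log\frac fg .
$$
For $f_0\in\mathcal F$, the loss $d_X^2$ dominates $\mathrm{KL}(\hat f_n,f_0)$, and hence the squared Hellinger and squared total variation distances [8, Section 1].

### Previous results

The main theorem of Kim, Guntuboyina and Samworth [8, Theorem 3] states that there is a universal constant $C$ such that, for all $n\ge2$ and $f_0\in\mathcal F$,
$$
\mathbb E_{f_0}d_X^2(\hat f_n,f_0)\le\inf_{k\in\mathbb N}\Big\{\frac{Ck}{n}\log^{5/4}n+\inf_{g\in\mathcal F^k}\mathrm{KL}(f_0,g)\Big\}. \tag{1}
$$
This is the form in the 2016 preprint. The journal version has $\log^{5/4}(en/k)$ in place of $\log^{5/4}n$, for $k\le n$; see also [11]. To my knowledge this is the best bound previously known. Baraud and Birgé [1] proved a related inequality for a different estimator, in Hellinger loss, with the factor $\log^3(en/k)$ and an unspecified leading constant.

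The proof in [8] establishes a local bracketing entropy bound around log-affine densities, in three separate cases, starting from entropy bounds for convex functions. It combines this with a chaining theorem from [14], and with a global entropy bound and control of the mean and variance of $\hat f_n$ from [9]. This settles $k=1$, and a further decomposition handles general $k$. The later extensions [5, 15] also rely on local bracketing entropy, and I know of no proof of (1) by another route.

### What is new

Write
$$
r_{n,k}=\frac{8k}{n}\Big\{2+\log\Big(1+\frac n{4k}\Big)\Big\}.
$$

**Theorem 1.** *For all $n\ge2$, $k\ge1$, $f_0\in\mathcal F$ and $g\in\mathcal F^k$,*
$$
\mathbb E_{f_0}d_X^2(\hat f_n,f_0)\le r_{n,k}+\mathrm{KL}(f_0,g).
$$
*If $n\ge3$, the same bound holds for every density $f_0$ with $\mathrm{KL}(f_0,g)<\infty$, log-concave or not.*

Since $1+n/(4k)\le n$, we have
$$
r_{n,k}\le\frac{8k}{n}(2+\log n)\le\frac{35k}{n}\log^{5/4}n ,
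$$
so Theorem 1 gives (1) with $C=35$. For $k\le n$ we have $1+n/(4k)\le5n/(4k)$, and therefore
$$
r_{n,k}\le\frac{18k}{n}\log\frac{en}{k}.
$$
Thus Theorem 1 also improves on the journal version. Section 3 shows that the exponent $1$ of the logarithm cannot be lowered.

The whole proof is in Section 2. Beyond calculus, it uses Jensen's inequality, Stirling's formula and the joint law of uniform spacings. It bypasses the intermediate Theorems 4 and 5 of [8]. The separate total variation bounds of that paper are not considered here.

### The idea, and its sources

If $f\in\mathcal F$ and $g\in\mathcal F^k$, then $f/g$ consists of at most $2k$ monotone pieces. We compare the likelihood ratio with a product over spacings (Lemma 2), and show that a monotone run of $m$ spacings contributes a factor of at most $m+1$ to its expected square root (Lemma 3). Summing over the run lengths bounds this expectation when the data come from $g$ (Proposition 4). Changing measure from $g$ to $f_0$ then costs $\mathrm{KL}(f_0,g)$, with constant one.

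Several of these ideas have precedents.

- Bellec [2] reduced convexity to piecewise monotonicity in Gaussian regression.
- Products of spacings were proposed as a substitute for the likelihood by Cheng and Amin [4] and Ranneby [10].
- The counting in Lemma 3 is the classical argument of Sparre Andersen [12] and Spitzer [13]. The same block structure was used in [6, 7] to prove limit theorems for the Grenander estimator.
- The last step is the Donsker–Varadhan change of measure, whose use with fractional powers of likelihood ratios is familiar from, for example, [16]. For a recent use of the first moment of a maximised likelihood ratio, in logistic regression, see [3].

## 2. Proof of Theorem 1

For a density $g$ that is positive at the observations, define the likelihood ratio
$$
L_g=\sup_{f\in\mathcal F}\prod_{i=1}^n\frac{f(X_i)}{g(X_i)} .
$$
Then $n\,d_X^2(\hat f_n,f_0)=\log L_{f_0}$. This is the only property of $\hat f_n$ that we use. We write $[s^m]A(s)$ for the coefficient of $s^m$ in a power series $A$.

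### 2.1 From likelihoods to spacings

**Lemma 2.** *Let $f,g\in\mathcal F$ and $n\ge2$. Let $x_1<\dots<x_n$ be interior points of $\{g>0\}$ at which $f$ is positive, and set $x_0=-\infty$, $x_{n+1}=\infty$. Define*
$$
P_i=\int_{x_i}^{x_{i+1}}f,\qquad D_i=\int_{x_i}^{x_{i+1}}g,\qquad T=D_1+\dots+D_{n-1}.
$$
*Then*
$$
\prod_{i=1}^n\frac{f(x_i)}{g(x_i)}\le\frac1{D_0D_nT}\prod_{i=1}^{n-1}\frac{P_i}{D_i}.
$$

*Proof.* Put $\Delta_i=x_{i+1}-x_i$ and $R=x_n-x_1$. For $x_1\le a<b\le x_n$, Jensen's inequality and the concavity of $\log f$ give
$$
\frac1{b-a}\int_a^bf\ \ge\ \exp\Big(\frac1{b-a}\int_a^b\log f\Big)\ \ge\ \sqrt{f(a)f(b)} .
$$
Apply this to the $n-1$ intervals $[x_i,x_{i+1}]$ and to $[x_1,x_n]$, and multiply. Each $x_i$ occurs twice as an endpoint, and $\int_{x_1}^{x_n}f\le1$, so
$$
\prod_{i=1}^nf(x_i)\le\frac1R\prod_{i=1}^{n-1}\frac{P_i}{\Delta_i}. \tag{2}
$$

Let $M=g(z)$ be the maximum of $g$ on $[x_1,x_n]$, and choose $1\le j\le n-1$ with $z\in[x_j,x_{j+1}]$. Since $g$ is unimodal, its average $D_i/\Delta_i$ is at most $g(x_{i+1})$ for $i<j$, at most $M$ for $i=j$, and at most $g(x_i)$ for $i>j$. Hence
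$$
\prod_{i=1}^{n-1}\frac{D_i}{\Delta_i}\le M\prod_{i=2}^{n-1}g(x_i).
$$

It remains to bound $g(x_1)$ and $g(x_n)$ from below. Concavity of $\log g$ gives $g(x_1-t)\,g(z)\le g(x_1)\,g(z-t)$ for $t>0$. Integrating over $t$ yields $D_0M\le g(x_1)$. Symmetrically, $D_nM\le g(x_n)$. Since also $T\le MR$,
$$
\prod_{i=1}^ng(x_i)\ \ge\ D_0D_nM\prod_{i=1}^{n-1}\frac{D_i}{\Delta_i}\ \ge\ \frac{D_0D_nT}{R}\prod_{i=1}^{n-1}\frac{D_i}{\Delta_i}. \tag{3}
$$
Divide (2) by (3). ∎

### 2.2 One monotone run

**Lemma 3.** *Let $Y_1,\dots,Y_m$ be independent standard exponential variables, and let*
$$
S_m=\sup_{0<h_1\le\dots\le h_m}\ \prod_{i=1}^m\big(h_ie^{(1-h_i)Y_i}\big)^{1/2},\qquad S_0=1 .
$$
*Then $\mathbb ES_m\le m+1$. By reversing the indices, the same holds for non-increasing sequences.*

*Proof.* Let $m\ge1$. A *block* is a string $B$ of consecutive $Y_i$'s. If $B$ has length $\ell$ and mean $\bar B$, put
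$$
w(B)=\big(\bar Be^{1-\bar B}\big)^{-\ell/2}.
$$
Call $B$ *good* if each of its initial segments has mean at most $\bar B$, and put $W(B)=w(B)\mathbf 1\{B\text{ is good}\}$.

*Step 1: the maximiser.* Each factor in $S_m$ is continuous and bounded in $h_i$, and tends to $0$ as $h_i\to0$ or $\infty$. So the supremum is attained, at a sequence that maximises $\sum_i(\log h_i-h_iY_i)$. The maximal constant stretches of this sequence cut $Y_1,\dots,Y_m$ into blocks $B_1,\dots,B_r$. Let $c_1<\dots<c_r$ be its values on them.

We can move $c_j$ slightly in either direction without violating the constraint, so $c_j=1/\bar B_j$. We can also lower it slightly on any initial segment of $B_j$. The sum of $1/c_j-Y_i$ over such a segment is therefore non-negative, which says that $B_j$ is good. The block $B_j$ contributes the factor $w(B_j)$ to $S_m$. Summing over all possible block lengths $\ell_j\ge1$, we obtain
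$$
S_m\le\sum_{r=1}^m\ \sum_{\ell_1+\dots+\ell_r=m}\mathbf 1\{\bar B_1>\dots>\bar B_r\}\prod_{j=1}^rW(B_j), \tag{4}
$$
where $B_1,\dots,B_r$ now denote the consecutive blocks of the fixed lengths $\ell_1,\dots,\ell_r$. These blocks are independent.

*Step 2: a block $B$ of fixed length $\ell$ satisfies $\mathbb EW(B)\le2/\ell$.* For $x>0$, let
$$
\gamma(x)=\int_0^\infty(ue^{1-u})^x\,\frac{du}u=\Gamma(x)\Big(\frac ex\Big)^x .
$$
Stirling's formula states that $1\le\gamma(x)\sqrt{x/(2\pi)}\le e^{1/(12x)}$. The mean $\bar B$ has the gamma density $(ue^{1-u})^\ell/(u\gamma(\ell))$, so
$$
\mathbb Ew(B)=\frac{\gamma(\ell/2)}{\gamma(\ell)}\le\sqrt2\,e^{1/6}<2 .
$$

Almost surely, at most one of the $\ell$ cyclic shifts of $B$ is good. Indeed, the starting points of two good shifts would cut the cycle into two arcs, each with mean at most $\bar B$. The two arcs would then have equal means, which has probability zero. Cyclic shifts preserve both $w(B)$ and the law of $B$. Summing over them gives $\ell\,\mathbb EW(B)\le\mathbb Ew(B)\le2$.

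*Step 3: the order of the blocks.* Fix $r$ and a permutation $\sigma$ of $\{1,\dots,r\}$. The tuple $(B_{\sigma(1)},\dots,B_{\sigma(r)})$ has the law of the consecutive blocks of lengths $\ell_{\sigma(1)},\dots,\ell_{\sigma(r)}$. Hence the expectation of the inner sum in (4) is unchanged if its event is replaced by $\{\bar B_{\sigma(1)}>\dots>\bar B_{\sigma(r)}\}$. These $r!$ events are disjoint. Averaging over $\sigma$, and then using independence and Step 2, gives
$$
\mathbb ES_m\le\sum_{r=1}^m\frac1{r!}\sum_{\ell_1+\dots+\ell_r=m}\ \prod_{j=1}^r\frac2{\ell_j}
=[s^m]\exp\Big(\sum_{\ell\ge1}\frac{2s^\ell}{\ell}\Big)
=[s^m](1-s)^{-2}=m+1 . \qquad ∎
$$

### 2.3 The square root of the likelihood ratio

**Proposition 4.** *If $n\ge3$ and $X_1,\dots,X_n$ are independent with density $g\in\mathcal F^k$, then*
$$
\mathbb E_g\sqrt{L_g}\ \le\ 4\pi n\binom{n+4k-2}{4k-1}\ \le\ \exp\Big(\frac{n\,r_{n,k}}2\Big).
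$$

*Proof.* Let $x_1<\dots<x_n$ be the ordered sample, use the notation of Lemma 2, and put $m=n-1$. The variables $D_0,\dots,D_n$ are the spacings of $n$ independent uniform points in $[0,1]$. So we may write $D_i=Y_i/(Y_0+\dots+Y_n)$ with independent standard exponential variables $Y_i$. The vector $V=(V_1,\dots,V_m)$ given by
$$
V_i=\frac{D_i}T=\frac{Y_i}{Y_1+\dots+Y_m}
$$
is independent of $(D_0,D_n,T)$, which has the Dirichlet$(1,1,n-1)$ law.

Let $\mathcal H$ be the set of positive sequences of length $m$ that can be cut into $2k$ consecutive, possibly empty, runs that are alternately non-decreasing and non-increasing, starting with a non-decreasing run.

Take any $f\in\mathcal F$ that is positive at every $x_i$; no other $f$ contributes to $L_g$. Set $h_i=P_i/V_i=TP_i/D_i$ for $1\le i\le m$. Both $f$ and $g$ are continuous and positive on $(x_1,x_n)$, so Cauchy's mean value theorem gives
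$$
h_i=T\,\frac{f(\xi_i)}{g(\xi_i)}\qquad\text{for some }\xi_i\in(x_i,x_{i+1}).
$$
On each of the $k$ intervals where $\log g$ is affine, $f/g$ is log-concave and hence unimodal. Therefore $h\in\mathcal H$. Moreover, $\sum_{i=1}^mh_iV_i=\sum_{i=1}^mP_i\le1$. Lemma 2 now gives
$$
\sqrt{L_g}\le(D_0D_nT^n)^{-1/2}\,Z,
\qquad
Z=\sup\Big\{\prod_{i=1}^mh_i^{1/2}:\ h\in\mathcal H,\ \sum_{i=1}^mh_iV_i\le1\Big\}.
$$
The two factors are independent, because $Z$ is a function of $V$.

The expectation of the first factor is a Dirichlet integral:
$$
\mathbb E(D_0D_nT^n)^{-1/2}
=n(n-1)\,\frac{\Gamma(\tfrac12)^2\,\Gamma(\tfrac n2-1)}{\Gamma(\tfrac n2)}
=\frac{2\pi n(n-1)}{n-2}\le4\pi n .
$$

For the second factor, the constraint $\sum_ih_iV_i\le1$ is equivalent to $\sum_i(1-h_i)Y_i\ge0$. Hence
$$
Z\le\sup_{h\in\mathcal H}\prod_{i=1}^m\big(h_ie^{(1-h_i)Y_i}\big)^{1/2}.
$$
Once the run lengths $m_1,\dots,m_{2k}\ge0$ are fixed, this supremum is a product of $2k$ independent variables, to each of which Lemma 3 applies. Summing over the run lengths gives
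$$
\mathbb EZ\le\sum_{m_1+\dots+m_{2k}=m}\ \prod_{j=1}^{2k}(m_j+1)=[s^m](1-s)^{-4k}=\binom{n+4k-2}{4k-1}.
$$

This proves the first inequality. For the second, use $16\pi k\le e^{4k}$ and $\binom ab\le(ea/b)^b$:
$$
4\pi n\binom{n+4k-2}{4k-1}\le16\pi k\binom{n+4k-1}{4k}\le e^{8k}\Big(1+\frac n{4k}\Big)^{4k}=\exp\Big(\frac{n\,r_{n,k}}2\Big). \qquad ∎
$$

### 2.4 Change of measure

*Proof of Theorem 1.* We may assume that $\mathrm{KL}(f_0,g)<\infty$. Then $\rho=\prod_{i=1}^ng(X_i)/f_0(X_i)$ is almost surely positive under $f_0$, and $\mathbb E_{f_0}\log\rho=-n\,\mathrm{KL}(f_0,g)$. Since $L_{f_0}=\rho L_g$,
$$
n\,d_X^2(\hat f_n,f_0)=\log L_{f_0}=2\log\big(\rho\sqrt{L_g}\big)-\log\rho .
$$
Also $\mathbb E_{f_0}\big(\rho\sqrt{L_g}\big)\le\mathbb E_g\sqrt{L_g}$, because $\rho$ converts the joint density $\prod_if_0(x_i)$ into $\prod_ig(x_i)$ wherever the former is positive. For $n\ge3$, Jensen's inequality and Proposition 4 therefore give
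$$
\mathbb E_{f_0}d_X^2(\hat f_n,f_0)\le\frac2n\log\mathbb E_g\sqrt{L_g}+\mathrm{KL}(f_0,g)\le r_{n,k}+\mathrm{KL}(f_0,g).
$$
This argument did not use the log-concavity of $f_0$.

For $n=2$ and $f_0\in\mathcal F$, apply Lemma 2 with $f_0$ in place of $g$ to get $L_{f_0}\le(D_0D_1^2D_2)^{-1}$. Each $D_i$ has density $2(1-u)$ on $[0,1]$, so $\mathbb E\log(1/D_i)=3/2$. Hence $\mathbb E_{f_0}d_X^2(\hat f_2,f_0)\le3\le r_{2,k}$. ∎

## 3. The logarithm is necessary

This section is not needed for Theorem 1. It shows that no exponent smaller than $1$ can replace $5/4$ in (1), even for $k=1$.

**Proposition 5.** *If $f_0$ is the uniform density on $[0,1]$ and $n\ge2$, then*
$$
\mathbb E_{f_0}d_X^2(\hat f_n,f_0)\ge\frac{\log n}{5000\,n}.
$$

*Proof.* All integrals are over $[0,1]$. For integers $0\le j\le\log_4n$, define the convex functions $\psi_j(x)=2^j(1-4^jx)_+$ on $[0,1]$. They satisfy
$$
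0\le\psi_j\le2^j\le\sqrt n,\qquad\int\psi_j=2^{-j-1},\qquad\int\psi_j^2=\tfrac13,\qquad\int\psi_i\psi_j\le2^{-|i-j|-1}.
$$
Let $\psi=\sum_jt_j\psi_j$ with all $t_j\ge0$. The last bound and $2t_it_j\le t_i^2+t_j^2$ give $\int\psi^2\le\frac32\sum_jt_j^2$. Since $\psi\ge0$,
$$
\log\int e^{-\psi}\le\int(e^{-\psi}-1)\le-\int\psi+\frac12\int\psi^2 .
$$
Put $\eta_j=\int\psi_j-\frac1n\sum_i\psi_j(X_i)$. Comparing $\hat f_n$ with the log-concave density proportional to $e^{-\psi}$ on $[0,1]$, we find
$$
d_X^2(\hat f_n,f_0)\ge\sup_{t_j\ge0}\sum_j\Big(t_j\eta_j-\frac34t_j^2\Big)=\frac13\sum_j(\eta_j)_+^2 .
$$

Fix $j$ and let $\zeta=\sqrt n\,\eta_j$. This variable has mean zero and variance $\sigma^2=\frac13-4^{-j-1}\in[\frac1{12},\frac13]$. It is a sum of independent centred terms bounded by $1$ in absolute value, so $\mathbb E\zeta^4\le3\sigma^4+\sigma^2\le2\sigma^2$. Hölder's inequality gives $\sigma^6\le(\mathbb E|\zeta|)^2\,\mathbb E\zeta^4$. Hence
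$$
\mathbb E\zeta_+^2\ge(\mathbb E\zeta_+)^2=\frac14(\mathbb E|\zeta|)^2\ge\frac{\sigma^4}8\ge\frac1{1152}.
$$
There are at least $\log_4n$ indices $j$, and $3\cdot1152\cdot\log4<5000$. ∎

Together, Theorem 1 and Proposition 5 show that the $d_X^2$ risk at the uniform density has exact order $(\log n)/n$.
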